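# Optimal rates for learning the regularity of multivariate functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ independent random surfaces, each at $m$ random points and with noise. We determine, up to constants and for every $m\ge2$, the minimax rates for estimating their two local regularity exponents, and the smallest anisotropy that can be detected. The rates exhibit a transition between sparse and dense sampling. They are attained by procedures that pool pairs of measurements, do not reconstruct the surfaces, and do not require the exponents to be known. Exponential bounds hold under a fourth moment condition. For arbitrary designs, we also sharpen the concentration bounds of Kassi, Klutchnikoff and Patilea.

## 1 Introduction

In functional data analysis, the choice of smoothing parameters depends on the regularity of the random functions behind the data. When these functions are surfaces, the regularity may change with the location and with the direction. It can be learned because the surfaces are replicated.

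Kassi, Klutchnikoff and Patilea (2023), hereafter KKP, describe the regularity at a point by two exponents $\underline H\le\overline H$. Extending the work of Golovkine et al. (2022) on curves, they approximate each surface and then average squared increments. Their main result, Proposition 3, gives concentration bounds when the number $m$ of points per surface is large. Kassi and Wang (2024) obtain related bounds for directional regularity under a common design. To our knowledge, neither lower bounds nor optimal rates are available for this problem.

We find the optimal rates under independent random design. Write $a=\underline H$ and $b=\overline H$, and let $\beta$ be the remainder exponent in the model of KKP. When $a<b$, the minimax rate for $\overline H$ is
$$
\{Nm^2\log^2(Nm)\}^{-\frac{\beta}{2\beta+\kappa}}+N^{-\frac{\beta}{2\beta+4(b-a)}},\qquad \kappa=1+(2b+\beta)\Big(2+\frac1{2a}\Big).
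$$
We also obtain the minimax rate for $\underline H$ and the detection boundary for anisotropy. In particular, two points per surface suffice for consistency at a polynomial rate.

Several ideas come from earlier work. Pooling off-diagonal products is standard in covariance estimation (Yao et al., 2005), and close pairs are used for variance estimation by Shen et al. (2020). Transitions from sparse to dense sampling are known for means and principal components (Cai and Yuan, 2011; Yan and Yao, 2026). The gain of a squared logarithm appears in Shen and Hsing (2020), for one multifractional Brownian field observed on a grid. Gloter and Hoffmann (2007) treat one noisy path with a constant exponent. The second term above has the form of the tail index rate of Hall and Welsh (1984). Finally, we compare moments through polynomials, as in Prony's method and in Wu and Yang (2020).

Section 2 presents the model and Section 3 the procedures. Section 4 contains the upper and lower bounds, and Section 5 two examples. The proofs are in the Appendix.

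## 2 The framework

### 2.1 Data

Let $\mathcal T\subset\mathbb R^2$ be an open bounded rectangle with sides parallel to the axes. We translate the point of interest to $0\in\mathcal T$. The data are the pairs $(Y_{ji},T_{ji})$, where
$$
Y_{ji}=X_j(T_{ji})+\sigma\big(T_{ji},X_j(T_{ji})\big)e_{ji},\qquad 1\le j\le N,\quad 1\le i\le m,\quad m\ge2 .
$$
The sheets $X_j$ are copies of a measurable random field $X$. The points $T_{ji}$ have density $f$, and the $e_{ji}$ are copies of a centered variable with unit variance. All these variables are independent, and $\sigma$ is unknown.

### 2.2 A class of multivariate processes

Let $\mathbf e_1,\mathbf e_2$ be the canonical basis, and put
$$\theta^{(k)}_z(x)=\mathbb E\{X(z+x\mathbf e_k/2)-X(z-x\mathbf e_k/2)\}^2 .$$
Fix $\beta\in(0,2)$ and $\Lambda\ge2$. The following is Definition 1 of KKP, with explicit constants.

**Definition 1.** The field $X$ belongs to $\mathcal H(\beta,\Lambda)$ if there are $\Lambda$-Lipschitz functions $H_i:\mathcal T\to[1/\Lambda,1-\beta/2]$, of class $C^1$, and $L_i^{(k)}:\mathcal T\to[0,\Lambda]$, $i,k=1,2$, such that $L_i^{(1)}+L_i^{(2)}\ge1/\Lambda$ and
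$$
\Big|\theta^{(k)}_z(x)-\sum_{i=1,2}L_i^{(k)}(z)x^{2H_i(z)}\Big|\le\Lambda x^{2\overline H(z)+\beta}\tag{1}
$$
whenever $0<x\le1/\Lambda$ and $z\pm x\mathbf e_k/2\in\mathcal T$. Here $\overline H=H_1\vee H_2$ and $\underline H=H_1\wedge H_2$.

The restriction $2\overline H+\beta\le2$ lets the remainder contain the term of order $x^2$ produced by a smooth mean function.

**Assumptions.**

- (A1) $X\in\mathcal H(\beta,\Lambda)$, $\|X(u)\|_4\le\Lambda$, and $\|X(u)-X(v)\|_4\le\Lambda|u-v|^{\underline H(u)}$ for $|u-v|\le1/\Lambda$.
- (A2) $|\sigma|\le\Lambda$, and $f$ is known, with $1/\Lambda\le f\le\Lambda$.

An unknown $f$ is treated in Section 5.2. A *model* is a law of the data satisfying (A1) and (A2), together with a choice of the functions in (1). We label these so that $a=H_1(0)\le b=H_2(0)$, and write
$$
D=b-a,\quad \gamma=2b+\beta,\quad \alpha=\beta+2D,\quad \kappa=1+2\gamma+\frac{\gamma}{2a},\quad n=Nm^2,\quad \Delta_N=N^{-1/(2\alpha)} .
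$$

There is an identification issue. If $2D\ge\beta$, the sum $B^a(u_1)+B^b(u_2)$ of independent fractional Brownian motions satisfies (1) with exponents $(a,b)$, and also with exponents $(a,a)$. We therefore work in one of two subsets of $\{1/\Lambda\le a\le b\le1-\beta/2\}$:
$$
\Theta_1=\{D\ge1/\Lambda\},\qquad \Theta_2=\{D\le\beta/2-1/\Lambda\}.
$$
The procedures use $\beta$, $\Lambda$ and the choice of $\Theta\in\{\Theta_1,\Theta_2\}$. Unless stated otherwise, the positive constants $c,C,N_0$ depend only on $\beta,\Lambda,\mathcal T$.

## 3 Local regularity estimation approach

### 3.1 Estimating equations for the two exponents

KKP estimate $D$ from the difference $\widehat\theta(2\Delta)/(2\Delta)^{2\widehat H}-\widehat\theta(\Delta)/\Delta^{2\widehat H}$, where $\widehat\theta$ estimates $\theta_0^{(1)}+\theta_0^{(2)}$. In the arXiv version, $\widehat H$ is computed from the same two lags, which makes this difference identically zero. We therefore fit both powers jointly.

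Let $\mathcal K=[1/(2\Lambda),3\Lambda]$. Given numbers $g_0,\dots,g_4$, take a measurable minimizer over $\Theta\times\mathcal K^2$ of
$$
(a',b',K_1',K_2')\mapsto\max_{0\le l\le4}\big|g_l-K_1'(2^l\Delta)^{2a'}-K_2'(2^l\Delta)^{2b'}\big|.\tag{2}
$$
We call $(a',b')$ the *fit* of $(g_l)$ at lag $\Delta$.

**Lemma 1.** Let $\Delta$ be small. Suppose that (2) is at most $\eta$ at some $(a,b,K_1,K_2)\in\Theta\times\mathcal K^2$.

1. If $\Theta=\Theta_1$, then $|a'-a|\le C\eta\Delta^{-2a}$ and $|b'-b|\le C\eta\Delta^{-2b}$.
2. If $\Theta=\Theta_2$ and $\eta=O(\Delta^\gamma)$, then $|a'-a|+|b'-b|=O(\Delta^{1/(4\Lambda)})$.

### 3.2 A statistic built from pairs

The statistic depends on a lag $\Delta$, a window $w$, a strip height $h$, an auxiliary lag $\delta$, and a polynomial $\Pi(y)=\sum_l c_ly^l$ with $\Pi(1)=1$. Let $k_x$ be the uniform density on $[-x,x]$. Set $\chi=\sum_lc_lk_{2^{-l}\delta}$ and
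$$
A(z+x,z-x)=(k_w*k_\Delta)(z)\,\chi(x)-(k_w*\chi)(z)\,k_\Delta(x).
$$
The kernel $A$ is symmetric. It integrates to zero in each variable because convolution is commutative.

Cut $[0,w)$ into $J=\lceil w/h\rceil$ equal intervals. Put $B(y,y')=J/w^2$ if $y$ and $y'$ lie in the same interval, and $B(y,y')=0$ otherwise. Define
$$
W(u,v)=A(u_1,v_1)B(u_2,v_2)+A(u_2,v_2)B(u_1,v_1),
$$
$$
\widehat S(\Delta)=\frac1{Nm(m-1)}\sum_{j=1}^N\sum_{i\ne i'}\frac{W(T_{ji},T_{ji'})}{f(T_{ji})f(T_{ji'})}\,Y_{ji}Y_{ji'} .
$$
Thus points in the same strip are treated as if they were aligned. Let
$$K_i=\frac{4^{H_i(0)}}{2H_i(0)+1}\{L_i^{(1)}(0)+L_i^{(2)}(0)\}\in\mathcal K .$$

**Lemma 2.** Let $h,\delta\le w\wedge\Delta$ and $w+\Delta\le c$, and let $\Pi$ have bounded degree and coefficients. Let $a_-,b_-$ be the infima of $\underline H,\overline H$ on the disc $\mathcal B$ with center $0$ and radius $5(w+\Delta)$. Put
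$$\epsilon_\Pi=\max_i\sup_{\mathcal B}|\Pi(4^{-H_i})|,\qquad \vartheta=(1\wedge w/\Delta)^{1/\Lambda}.$$
Then
$$
\|\widehat S(\Delta)-S(\Delta)-\Xi(\Delta)\|_2\le C\Big\{\Delta^{2b_-+\beta}+h^{2a_-}+\epsilon_\Pi\delta^{2a_-}+\frac1{\sqrt{nwh\delta(w\vee\Delta)}}+\frac{\vartheta\Delta^{2a_-}}{\sqrt N}\Big\},
$$
where $S$ and $\Xi$ have the following properties.

- $S(\Delta)=\int\Delta^{2\eta}(\mu_1+\mu_2)(d\eta)$. The signed measure $\mu_i$ does not depend on $\Delta$. It has total variation at most $C$, mass $K_i+O(w)$, and support within $Cw$ of $H_i(0)$.
- The variable $\Xi(\Delta)$ does not depend on $w,h,\delta,\Pi$, and $\|\Xi(\Delta)\|_2\le CN^{-1/2}\Delta^{2a}$.

### 3.3 The estimators and the test

We split the sheets into two halves. Since this does not affect the rates, we write $N$ for the size of each half.

**Pilot.** Take $\Delta=N^{-1/(12\Lambda+11)}$, $w=h=\delta=\Delta^{4\Lambda}$ and $\Pi=1$. Let $(\tilde a,\tilde b)$ be the fit of $(\widehat S(2^l\Delta))_{l\le4}$, computed on the first half. A tilde denotes a quantity evaluated at $(\tilde a,\tilde b)$. The remaining steps use the second half.

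**Tuning.** Let $d$ be a large integer depending only on $\beta,\Lambda$. Given a window $w$ and a base lag $\rho$, we take
$$
h=\rho^{\tilde\gamma/(2\tilde a)},\qquad\delta=w\wedge\rho,\qquad \Pi(y)=\Big\{\frac{(y-4^{-\tilde a})(y-4^{-\tilde b})}{(1-4^{-\tilde a})(1-4^{-\tilde b})}\Big\}^d .\tag{3}
$$

**Estimators.** For each target exponent, choose $s$, $\rho$ and a polynomial $\pi(y)=\sum_l\pi_ly^l$ as follows.

| Target | $s$ | $\rho$ | $\pi(y)$ |
|---|---|---|---|
| $a$ | $\tilde\alpha$ | $(n\log^2n)^{-1/(2s+\tilde\kappa)}$ | $(4^{\tilde b}-y)^d$ |
| $b$ | $\beta$ | $(n\log^2n)^{-1/(2s+\tilde\kappa)}\vee\tilde\Delta_N$ | $(y-4^{\tilde a})^d$ |

If $\tilde D<1/(2\Lambda)$, we estimate only $a$, with $\pi=1$, and set $\widehat b=\widehat a$.

Let $\widehat S_0$ and $\widehat S_1$ use the base lag $\rho$ and the windows $w_0=\rho^s$ and $w_1=\rho^s|\log\rho|$. Put
$$
\Phi_j(\Delta)=\tfrac12\log\Big|\sum_l\pi_l\widehat S_j(2^l\Delta)\Big|,\qquad [\Phi](x,x')=\frac{\Phi(x')-\Phi(x)}{\log(x'/x)} .
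$$
With $\ell=1+\log_+(\tilde\Delta_N/\rho)$, the estimator is
$$
\widehat H=[\Phi_1](\rho,\mathrm e^\ell\rho)+\frac{\Phi_0(\rho)-\Phi_1(\rho)}{\log\rho}.\tag{4}
$$
The first term estimates an average of the exponent over the large window. The second corrects it to the small window.

One modification is needed when the target is $a$ and $\tilde\alpha\ge1+1/(2\Lambda)$. Let $\varsigma=1/(4\Lambda)$, and let $\widehat S_2$ use the window $w_2=\rho^{\tilde\alpha-\varsigma}$ and the base lag $\rho_2=\rho^{1+\varsigma/\tilde\kappa}$. We then replace the first term of (4) by
$$
[\Phi_2](\rho_2,\rho)+[\Phi_1-\Phi_2](\rho,\mathrm e\rho).\tag{5}
$$

**Test.** Take $\Theta=\Theta_2$, $\rho=n^{-1/(\beta+\tilde\kappa)}$, $w=\rho^{\beta/2}$, $\ell=1+\log_+(\tilde\Delta_N/\rho)$ and $\rho'=\mathrm e^\ell\rho$. For a large constant $C_0$, we declare anisotropy when
$$
\widehat T=\frac{\widehat S(\rho)\widehat S(\rho')}{\widehat S(\sqrt{\rho\rho'})^2}-1>C_0\,\rho'^{\,\beta}.\tag{6}
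$$
Any undefined expression above is set to zero.

## 4 Non-asymptotic results

### 4.1 Concentration bounds for the regularity estimates

We first consider the setting of KKP, where the design is arbitrary and each sheet has an observable approximation $\widetilde X_j$. The pairs $(X_j,\widetilde X_j)$ are i.i.d. Let
$$\widehat\theta(x)=\frac1N\sum_{j=1}^N\sum_{k=1,2}\{\widetilde X_j(x\mathbf e_k/2)-\widetilde X_j(-x\mathbf e_k/2)\}^2 .$$

**Proposition 1.** Let $X\in\mathcal H(\beta,\Lambda)$ with $(a,b)\in\Theta_1$, and let $\Delta$ be small. Suppose that, for some $\rho_m\le1$, all $p\ge1$ and all $u$ near $0$,
$$
\|X(u)-X(0)\|_{2p}\le\Lambda\sqrt p\,|u|^a,\quad \|(\widetilde X-X)(u)\|_{2p}\le\Lambda\sqrt p\,\rho_m,\quad\|(\widetilde X-X)(u)\|_2\le\Delta^{\gamma-a}.
$$
Put $\varrho=1/(\Delta^{2a}\vee\rho_m^2)$. The fit $(a',b')$ of $(\widehat\theta(2^l\Delta))_{l\le4}$ satisfies
$$
\mathbb P(|a'-a|\ge\varepsilon)\le20\exp(-cN\varepsilon^2\Delta^{4a}\varrho^2),\qquad C\Delta^{\beta+2D}\le\varepsilon\le1,
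$$
$$
\mathbb P(|b'-b|\ge\varepsilon)\le20\exp(-cN\varepsilon^2\Delta^{4b}\varrho^2),\qquad C\Delta^{\beta}\le\varepsilon\le1 .
$$

The moment conditions follow from (H2)–(H4) of KKP when $m$ is large. Their Proposition 3 has the smaller exponents $N\varepsilon^2\Delta^{4a}\varrho$ and $N\varepsilon^2\Delta^{4b+4D}\varrho/\log^2\Delta$, and requires $\varepsilon\gtrsim\Delta^{2D}|\log\Delta|$.

We now turn to the optimal rates. Let $\psi_s=(n\log^2n)^{-s/(2s+\kappa)}$, and define
$$
\overline r(N,m)=\psi_\beta+N^{-\beta/(2\alpha)},\qquad
\underline r(N,m)=\psi_\alpha+\begin{cases}N^{-1/2}/\log(\mathrm e+N^{-1/2}/\psi_\alpha),&\alpha\le1,\\ N^{-1/2}/\log n,&\alpha>1.\end{cases}
$$
Call $(a,b)$ *separated* if neither $D$ nor $\alpha-1$ lies in $(0,1/\Lambda)$. Any given pair is separated once $\Lambda$ is large.

For an integer $k\ge1$, divide the sheets into $k$ blocks of size $N_k=\lfloor N/k\rfloor$. Let $\widehat a_k,\widehat b_k$ be the medians of the block estimators of Section 3.3.

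**Theorem 1.** Let $m\ge2$ and $N_k\ge N_0$. For every model with separated exponents $(a,b)\in\Theta$,
$$
\mathbb P\{|\widehat a_k-a|>C\underline r(N_k,m)\}\le \mathrm e^{-k/4},\qquad
\mathbb P\{|\widehat b_k-b|>C\overline r(N_k,m)\}\le \mathrm e^{-k/4}.
$$
If $D=0$, the second bound holds with $\underline r$ in place of $\overline r$.

The exponent $\kappa$ has a simple interpretation. About $nw^2\Delta h$ pairs are used, and the required accuracy is $\Delta^\gamma$. The strip height must satisfy $h^{2a}\approx\Delta^\gamma$, and the window must be about $\Delta^s$. Balancing the errors gives $n\Delta^{2s+\kappa}\approx1$.

### 4.2 A risk bound for the anisotropy detection

With $\kappa$ evaluated at $(a,a)$, let
$$
\psi_{\rm iso}=n^{-\beta/(2\beta+2\kappa)},\qquad r_{\rm iso}(N,m)=\psi_{\rm iso}+\frac{N^{-1/4}}{\log(\mathrm e+N^{-1/4}/\psi_{\rm iso})}.
$$

**Theorem 2.** Let $m\ge2$ and $N_k\ge N_0$. Consider any model with $(a,b)\in\Theta_2$ such that $D=0$ or $D\ge Cr_{\rm iso}(N_k,m)$. The majority vote of the tests (6) over the $k$ blocks is wrong with probability at most $\mathrm e^{-k/4}$.

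### 4.3 Lower bounds

None of these three rates can be improved.

**Theorem 3.** Fix $0<a\le b<1-\beta/2$ and a density $f$ bounded above and away from zero. Let $\sigma\equiv1$, and let the errors be standard Gaussian. For $\Lambda$ large enough, there are $c,N_0>0$, which may also depend on $a,b,f$, with the following property.

For all $N\ge N_0$ and $m\ge2$, and in each case below, there are two models whose data laws are at total variation distance at most $1/2$. The first has exponents $(a,b)$, and the second has exponents $(a',b')$ satisfying:

- (I) $(a',b')=(a-\epsilon,b-\epsilon)$, with $\epsilon\ge c\,\underline r(N,m)$;
- (II) if $a<b$: $(a',b')=(a,b-\epsilon)$, with $\epsilon\ge c\,\overline r(N,m)$;
- (III) if $a=b$: $b'-a'=2\epsilon$ and $|a'-a|\le\epsilon$, with $\epsilon\ge c\,r_{\rm iso}(N,m)$.

In each case $\epsilon\to0$ as $N\to\infty$, and the relevant rate has the same order at both pairs. Both fields have sub-Gaussian increments and a Lipschitz variance function.

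By the two-point method (Tsybakov, 2009, Theorem 2.2), any estimator errs by at least $\epsilon/2$, with probability at least $1/4$, under one of the two models. In case (III), the two error probabilities of any test sum to at least $1/2$. Hence $\underline r$, $\overline r$ (for $a<b$) and $r_{\rm iso}$ are the local minimax rates, logarithmic factors included. This remains true under the sub-Gaussian assumptions of KKP.

These optimality statements concern noisy data under independent design, with $\beta$ given. We do not determine the optimal rates for a common design or for noiseless data. When $D>0$ tends to zero with $N$, we solve the detection problem but not the estimation problem.

## 5 Examples

### 5.1 The fractional Brownian sheet

Consider a fractional Brownian sheet with indices $(1/2,2/3)$, on a rectangle away from the axes. It satisfies (A1) with $\beta=1/2$, and then $\alpha=5/6$ and $\kappa=13/2$. Our estimator of $\overline H$ has rate
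$$(n\log^2n)^{-1/15}+N^{-3/10},$$
with a transition at $m\asymp N^{7/4}/\log N$. For $\underline H$, the rate is $(n\log^2n)^{-5/49}$ up to $m\asymp N^{39/20}/\log N$. Beyond that point it is at least as fast as $N^{-1/2}$. These rates are optimal over the class $\mathcal H(1/2,\Lambda)$, for $\Lambda$ large.

### 5.2 Unknown design density

Suppose that $f$ is unknown, with a Lipschitz gradient, and that $\nu(u)=\mathbb EX(u)^2$ is Lipschitz. We can then simply omit the weights $1/f$ from $\widehat S$. This amounts to applying the weighted statistic to the responses $f(T_{ji})Y_{ji}$, whose signal is $fX$. Now
$$
\mathbb E\{(fX)(u)-(fX)(v)\}^2=f(u)f(v)\,\mathbb E\{X(u)-X(v)\}^2+\{f(u)-f(v)\}\{(f\nu)(u)-(f\nu)(v)\}.
$$
The last term is $O(|u-v|^2)$, and $f(u)f(v)=f^2(\frac{u+v}2)+O(|u-v|^2)$. So $fX$ satisfies (A1) with the same exponents and a larger constant. Theorems 1 and 2 continue to hold, and the rates remain optimal by Theorem 3.

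## Appendix: Proofs

The notation $O_{\mathbb P}$ refers to $N\to\infty$, uniformly in $m\ge2$ and over the models considered.

### Proof of Lemma 1

Consider the measure with masses $K_1\Delta^{2a}$ at $4^a$ and $K_2\Delta^{2b}$ at $4^b$, and its primed analogue. Their moments of orders $0,\dots,4$ differ by at most $2\eta$.

For part 1, we may assume $\eta\le c\Delta^{2a}$. Comparing total masses gives $\Delta^{2a'}\asymp\Delta^{2a}$, so $|a-a'|\le1/(2\Lambda)$ for small $\Delta$. Hence $a$ and $a'$ are at distance at least $1/(2\Lambda)$ from $b$ and $b'$. Integrating the monic cubic with roots $4^{a'},4^{b'},4^b$ against both measures gives the first bound. The cubic with roots $4^{a'},4^{b'},4^a$ gives the second.

For part 2, integrate $(y-4^{a'})^2(y-4^{b'})^2$. This shows that $a$ and $b$ lie within $O(\Delta^{\beta/4})$ of $\{a',b'\}$. In particular $a'\le a+o(1)$, and the definition of $\Theta_2$ yields $2b'\le\gamma-1/\Lambda$. Integrating $(y-4^a)^2(y-4^b)^2$ now shows that $a'$ and $b'$ lie within $O(\Delta^{1/(4\Lambda)})$ of $\{a,b\}$. The minima of the two sets are therefore close, and so are their maxima. ∎

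### Proof of Proposition 1

By Cauchy–Schwarz and (1), $\mathbb E\widehat\theta(2^l\Delta)$ is within $C\Delta^\gamma$ of $\sum_i\{L_i^{(1)}(0)+L_i^{(2)}(0)\}(2^l\Delta)^{2H_i(0)}$. Each squared increment of $\widetilde X$ has sub-exponential norm at most $C/\varrho$.

Apply Bernstein's inequality to the ten empirical means. For $x\le1/\varrho$, Lemma 1 then applies with $\eta=C\Delta^\gamma+2x$, outside an event of probability $20\exp(-cNx^2\varrho^2)$. Take $x=c\varepsilon\Delta^{2a}$ for the first bound and $x=c\varepsilon\Delta^{2b}$ for the second. ∎

### Proof of Lemma 2

The kernel $W$ is symmetric and $\int W(u,v)\,dv=0$. It vanishes unless $u,v\in\mathcal B$ and $|u-v|\le3\Delta$. Directly from its definition,
$$
\|W\|_1\le C,\qquad\sup_u\int|W(u,v)|\,dv\le\frac C{w(w\vee\Delta)},\qquad\|W\|_\infty\le\frac C{wh\delta(w\vee\Delta)} .\tag{7}
$$
Let $U$ be the U-statistic of one sheet, so that $\widehat S$ averages $N$ copies of $U$. Then
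$$
\overline U:=\mathbb E[U\mid X]=\iint W(u,v)X(u)X(v)\,du\,dv=-\tfrac12\iint W(u,v)\{X(u)-X(v)\}^2du\,dv .\tag{8}
$$

*Step 1: bias.* We treat the first summand of $W$; the second is symmetric. Let
$$G(y,y')=\iint A(u_1,v_1)\,\mathbb E[X(u_1,y)X(v_1,y')]\,du_1dv_1 .$$
Put $Z(\cdot)=X(\cdot,y)-X(\cdot,y')$. For $|y-y'|\le h$, the symmetry of $A$ gives
$$
G(y,y)+G(y',y')-2G(y,y')=\iint A(u_1,v_1)\,\mathbb E[Z(u_1)Z(v_1)]\,du_1dv_1=O(h^{2a_-}).
$$
Hence $\iint BG=w^{-1}\int_0^wG(y,y)\,dy+O(h^{2a_-})$. Since $A$ has zero marginals,
$$
G(y,y)=\iint\{(k_w*\chi)(z)k_\Delta(x)-(k_w*k_\Delta)(z)\chi(x)\}\,\theta^{(1)}_{(z,y)}(2|x|)\,dz\,dx .
$$
Insert (1), and use
$$
\int k_\Delta(x)|2x|^{2H}dx=\frac{4^H\Delta^{2H}}{2H+1},\qquad\int\chi(x)|2x|^{2H}dx=\frac{4^H\delta^{2H}}{2H+1}\,\Pi(4^{-H}).
$$
Let $\omega(z)=(k_w*\chi)(z_1)\,w^{-1}\mathbf 1_{[0,w)}(z_2)$. Let $\mu_i$ be the image under $H_i$ of the signed measure with density
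$$
\frac{4^{H_i(z)}}{2H_i(z)+1}\{L_i^{(1)}(z)\omega(z_1,z_2)+L_i^{(2)}(z)\omega(z_2,z_1)\}.
$$
It has the stated properties, because $\int\omega=1$, $\|\omega\|_1\le C$, and $\omega$ is supported in $|z|\le3w$. We obtain
$$|\mathbb EU-S(\Delta)|\le C(\Delta^{2b_-+\beta}+h^{2a_-}+\epsilon_\Pi\delta^{2a_-}).$$

*Step 2: variation between sheets.* Put
$$\zeta=\sum_k\int k_\Delta(x)\{X(x\mathbf e_k)-X(-x\mathbf e_k)\}^2dx ,$$
and let $\Xi(\Delta)$ be the centered empirical mean of its $N$ copies. Then $\|\zeta\|_2\le C\Delta^{2a}$. We claim that $\|\overline U-\zeta\|_2\le C\vartheta\Delta^{2a_-}$.

For $w\ge\Delta$, this follows from (7) and (8). Let $w<\Delta$. The part of (8) containing $\chi(x)$ involves points at distance $O(w)$, so its $L^2$ norm is $O(w^{2a_-})$. In the other part, the midpoint and the transverse coordinates are $O(w)$. Replacing them by zero gives $\zeta$, at a cost $O(\Delta^{a_-}w^{a_-})$. This proves the claim.

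*Step 3: variation within a sheet.* Given $X$, the first Hoeffding projection of the kernel of $U$ is, before centering,
$$(u,Y)\mapsto \frac Y{f(u)}\int W(u,v)\{X(v)-X(u)\}\,dv .$$
The variance formula for U-statistics, (A1) and (7) give
$$
\mathbb E\operatorname{Var}(U\mid X)\le\frac{C\Delta^{2a_-}}{mw(w\vee\Delta)}+\frac C{m^2wh\delta(w\vee\Delta)} .
$$
We have $h\delta/\{w(w\vee\Delta)\}\le\vartheta^2$. So the first term is at most $C\vartheta\Delta^{2a_-}$ times the square root of the second, and hence at most $C\vartheta^2\Delta^{4a_-}$ plus the second. Averaging over the independent sheets completes the proof. ∎

### Proof of Theorem 1

It suffices to obtain the two rates in the $O_{\mathbb P}$ sense for one block. Each block then fails with probability at most $1/10$, and Hoeffding's inequality bounds the failure probability of the median by $\mathrm e^{-k/4}$.

*Step 1: the pilot.* With the pilot parameters, Lemma 2 gives, for $l\le4$,
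$$\widehat S(2^l\Delta)=K_1(2^l\Delta)^{2a}+K_2(2^l\Delta)^{2b}+O_{\mathbb P}(\Delta^\gamma).$$
By Lemma 1, with probability tending to one,
$$|\tilde a-a|+|\tilde b-b|\le\epsilon_N:=N^{-c_0},$$
where $c_0>0$ depends only on $\beta,\Lambda$. We condition on such a pilot. By separation, it correctly decides whether $D=0$ and whether $\alpha>1$. After decreasing $c_0$, all later windows and lags are $O(\epsilon_N)$. We take $d\ge1/c_0$.

*Step 2: the tuned statistic.* Let
$$\mathcal E(\Delta)=\Delta^\alpha+N^{-1/2}\Delta^{c_1},\qquad c_1=\min(\beta/4,1/\Lambda).$$
For any fixed $C$, all large $N$ and all $\Delta\le1$,
$$
\Delta^{\alpha-C\epsilon_N}\le2\mathcal E(\Delta).\tag{9}
$$
Indeed, $\Delta^{-C\epsilon_N}\le2$ if $\Delta\ge N^{-2/\beta}$. Otherwise the left side is at most $\Delta^{\beta/2}\le N^{-1/2}\Delta^{\beta/4}$.

Every window and base lag that we use satisfies $\rho^{\tilde\alpha}\le w\le\rho^c$. Also $2a(\gamma-2a)\le\gamma^2/4\le\gamma$, so $\gamma/(2a)\ge\alpha$. Thus $h\le w\wedge\rho$ in (3).

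Let $V=1+(nw^2\rho^{\tilde\kappa})^{-1/2}$. For $\Delta\ge\rho$, the quantities in Lemma 2 satisfy
$$
\Delta^{2a_-}\le C\Delta^{2a},\qquad\Delta^{2b_-+\beta}+h^{2a_-}\le 2\Delta^{\gamma-C\epsilon_N},\qquad\epsilon_\Pi\le C/N .
$$
Since $\delta(w\vee\Delta)\ge w\rho$, the fourth term of that lemma is at most $V\Delta^{\tilde\gamma}$. By (9),
$$
\widehat S(\Delta)=S(\Delta)+\Xi(\Delta)+\Delta^{2a}\,O_{\mathbb P}\{V\mathcal E(\Delta)+N^{-1/2}\vartheta\}.\tag{10}
$$
For the windows of Section 3.3, we have $V_1,V_2\le C$ and $V_0\le C|\log\rho|$.

*Step 3: filtering.* Let $H$ be the target exponent. We have
$$\sum_l\pi_lS_j(2^l\Delta)=\int\pi(4^\eta)\Delta^{2\eta}(\mu_1+\mu_2)(d\eta).$$
If $D>0$, the measure belonging to the other exponent $H'$ contributes $O(N^{-1}\Delta^{2H'})$. For $H=a$, this is $O\{\Delta^{2a}\mathcal E(\Delta)\}$.

Call $G_j(\Delta)$ the remaining integral, or the whole integral if $D=0$. The corresponding signed measure has bounded variation. Its mass is $M_j=K+O(w_j)$, where $K\ge c$ does not depend on $j$, and its mean is $H_{(j)}=H+O(w_j)$. Expanding about this mean gives
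$$
G_j(\Delta)=M_j\Delta^{2H_{(j)}}\{1+O(w_j^2\log^2\rho)\}.
$$
Together with (10), this yields $\Phi_j(\Delta)=\frac12\log M_j+H_{(j)}\log\Delta+\mathcal R_j(\Delta)$, where
$$
\mathcal R_j(\Delta)=O(\rho^s)+\Delta^{2a-2H}\,O_{\mathbb P}\{V_j\mathcal E(\Delta)+N^{-1/2}\}.\tag{11}
$$
Here we used $w_j^2\log^2\rho=O(\rho^s)$. The logarithm may be linearized because the last term tends to zero at every lag used below.

In (4), the mean $H_{(1)}$ cancels. Moreover $H_{(0)}-H=O(\rho^s)$ and $\log(M_0/M_1)/\log\rho=O(\rho^s)$. Therefore
$$
\widehat H-H=O(\rho^s)+\frac{\mathcal R_1(\mathrm e^\ell\rho)-\mathcal R_1(\rho)}\ell+\frac{\mathcal R_0(\rho)-\mathcal R_1(\rho)}{\log\rho}.\tag{12}
$$

*Step 4: the exponent $b$, for $D>0$.* Here $\ell=1$ and $\rho\ge\tilde\Delta_N$. Since $\epsilon_N\log N\to0$, we have $\rho^\beta\asymp\overline r$ and $N^{-1/2}+\mathcal E(\rho)\le C\rho^\alpha$. Thus $\mathcal R_j=O_{\mathbb P}(V_j\rho^\beta)$, and (12) is $O_{\mathbb P}(\overline r)$.

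*Step 5: the exponent $a$, for $\alpha\le1$.* We have $\rho^{\alpha}=\psi_\alpha^{1+O(\epsilon_N)}$, so (9) gives
$$
\rho^{\tilde\alpha}+\mathcal E(\rho)\le C(\psi_\alpha+N^{-1/2}/\log n).\tag{13}
$$
Let $\ell_0$ be the value of $\ell$ at the true exponents. Then $|\ell-\ell_0|\le C\epsilon_N(\ell_0+\log N)$. Hence
$$\ell\asymp\log(\mathrm e+N^{-1/2}/\psi_\alpha)\le C\log n .$$
Also $\mathcal E(\mathrm e^\ell\rho)\le C(\rho^\alpha+N^{-1/2})$ and $|\log\rho|\asymp\log n$. So (12) is $O_{\mathbb P}(\psi_\alpha+N^{-1/2}/\ell)=O_{\mathbb P}(\underline r)$.

*Step 6: the exponent $a$, for $\alpha>1$.* The bound (13) still holds, and the second term of (4) is handled as before. It remains to show that (5) equals $H_{(1)}+O_{\mathbb P}(\underline r)$.

Since $\log(\rho/\rho_2)\asymp\log n$, (11) and (13) give $[\Phi_2](\rho_2,\rho)=H_{(2)}+O_{\mathbb P}(\underline r)$.

Now let $\Delta\in\{\rho,\mathrm e\rho\}$ and $j\in\{1,2\}$. Then $w_j/\Delta\le\rho^\varsigma$, so $\vartheta\le\rho^c$, and $\Delta^{-2a}G_j(\Delta)=K+O(\rho^c)$. By (10),
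$$
\frac{\sum_l\pi_l\widehat S_j(2^l\Delta)}{G_j(\Delta)}=1+\frac{\sum_l\pi_l\,\Xi(2^l\Delta)}{K\Delta^{2a}}+O_{\mathbb P}\{\mathcal E(\rho)+N^{-1/2}\rho^c\}.
$$
The middle term is $O_{\mathbb P}(N^{-1/2})$ and does not depend on $j$. It therefore cancels in $\Phi_1-\Phi_2$, and
$$[\Phi_1-\Phi_2](\rho,\mathrm e\rho)=H_{(1)}-H_{(2)}+O_{\mathbb P}(\underline r).$$

Finally, if $D=0$, then $\widehat b=\widehat a$ and $\underline r\le\overline r$. ∎

### Proof of Theorem 2

Again it suffices to treat one block. Steps 1 and 2 above apply with $V=2$; separation is not needed for the pilot bound or for (10).

At the three lags in (6), $S(\Delta)\asymp\Delta^{2a}$, and the relative error of $\widehat S$ is $O_{\mathbb P}(\rho'^{\,\alpha})$. Thus $\widehat T=T+O_{\mathbb P}(\rho'^{\,\beta})$, where $T$ is defined from $S$. With $\mu=\mu_1+\mu_2$,
$$
S(\rho)S(\rho')-S(\sqrt{\rho\rho'})^2=\tfrac12\iint\rho^{2\eta}\rho'^{\,2\eta'}\big(1-\mathrm e^{-\ell(\eta'-\eta)}\big)^2\mu(d\eta)\,\mu(d\eta').
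$$
The integrand is symmetric in $(\eta,\eta')$. Also $w^2\ell^2=\rho'^{\,\beta}\ell^2\mathrm e^{-\beta\ell}\le C\rho'^{\,\beta}$.

If $D=0$, it follows that $|T|\le C\rho'^{\,\beta}$. The test then has level at most $1/10$ for $C_0$ large.

In general, the terms $\mu_i\otimes\mu_i$ contribute $O(w^2\ell^2)$ to $T$. With $x=1-\mathrm e^{-\ell D}$, the cross terms contribute to the last display
$$\rho^{2a}\rho'^{\,2b}\{(K_1K_2+o(1))x^2+O(xw\ell+w^2\ell^2)\}.$$
Hence
$$
T\ge c\rho'^{\,2D}(1\wedge D\ell)^2-C\rho'^{\,\beta}.
$$
If $D>1/\log N$, the first term is at least $c\rho'^{\,\beta-2/\Lambda}/\log^2N$. This dominates $\rho'^{\,\beta}$, because $\rho'\le N^{-c}$.

If $D\le1/\log N$, then $\rho'^{\,2D}\ge c$. Replacing $(\tilde a,\tilde b)$ by $(a,a)$ changes $\rho'$ and $\ell$ only by bounded factors, as in Step 5. Therefore $\rho'^{\,\beta/2}/\ell\le Cr_{\rm iso}$. The first term thus exceeds any prescribed multiple of $\rho'^{\,\beta}$ once $D/r_{\rm iso}$ and $N$ are large enough. ∎

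### A technical lemma

From now on, constants may depend on $a,b,\beta,f,\mathcal T$, but not on $\Lambda$. Fix a smooth radial function $\phi$, supported in the unit disc, with $0\le\phi\le1=\phi(0)$. Put $y(z)=\epsilon\phi(z/w)$.

We consider families of functions $g_y(\xi)$, $\xi>0$, that are holomorphic in $y$ on $|y|\le2\epsilon$, real for real $y$, and zero at $y=0$. We write $\bar g=\sup_{|y|\le2\epsilon}|g_y|$.

**Lemma 3.** Let $h\le w\le1$ and $\Omega\ge h^{-1}\vee w^{-3}$. Suppose that $\bar g=0$ on $(\Omega,\infty)$, $\bar g\le c'\xi^{-1-2a}$ and $\int\bar g\le c'h^{2a}$. With $\operatorname{sinc}x=\sin x/x$, put
$$
P(u,v)=\operatorname{sinc}\Big(\frac{u_2-v_2}h\Big)\int_0^\infty g_{y((u+v)/2)}(\xi)\cos\{(u_1-v_1)\xi\}\,d\xi .
$$
There is a stationary covariance $Q$ such that $Q(u-v)\pm P(u,v)$ are covariances and
$$Q(x\mathbf e_1)+Q(x\mathbf e_2)=\int_0^\infty\varphi(\xi)\cos(x\xi)\,d\xi .$$
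Here $0\le\varphi\le Cc'\xi^{-1-2a}$ everywhere, and $\varphi\le Cc'\xi^{-3}$ for $\xi>2\Omega$.

*Proof.* Let $\mathsf k(x)=(1+|x|)^{-4}$. The map $z\mapsto g_{\epsilon\phi(z)}(\xi)$ is even and compactly supported. By Cauchy's estimates, its derivatives up to order eight are $O(\bar g(\xi))$. Hence it equals $\int\widehat g(\omega,\xi)\cos(\omega\cdot z)\,d\omega$, where $\widehat g$ is real and
$$|\widehat g(\omega,\xi)|\le\Gamma(\omega,\xi):=C\bar g(\xi)\mathsf k(\omega_1)\mathsf k(\omega_2).$$
Define
$$
Q(x)=\operatorname{sinc}(x_2/h)\iint\Gamma(\omega,\xi)\cos\Big(\frac{\omega\cdot x}{2w}\Big)\cos(x_1\xi)\,d\omega\,d\xi .
$$
For $|r|\le1$, the kernel
$$\cos(p-p')+r\cos(p+p')=(1+r)\cos p\cos p'+(1-r)\sin p\sin p'$$
is positive semidefinite. So are $\cos(p-p')$ and $\operatorname{sinc}(p-p')$. Taking products and integrating shows that $Q$ and $Q\pm P$ are covariances.

Up to constants, $\varphi$ is the convolution of $w\mathsf k(2w\,\cdot)$ with the even function $\bar g(|\cdot|)+(\int\bar g)\,h\mathbf 1_{[-1/h,1/h]}$. Splitting the convolution at $\xi/2$ gives
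$$
\varphi(\xi)\le Cc'\big\{\xi^{-1-2a}\mathbf 1_{\xi\le2\Omega}+h^{1+2a}\mathbf 1_{\xi\le2/h}+h^{2a}w(1+w\xi)^{-4}\big\}.
$$
Both bounds follow from the conditions on $h,w,\Omega$. ∎

### Proof of Theorem 3

We perturb the spectral density $p_0(\xi)=\xi^{-1-2a}+\xi^{-1-2b}$ near the origin of the domain. The low frequencies of the perturbation are absorbed by the remainder in (1). The intermediate frequencies are hidden by a random sign attached to each sheet, and the high frequencies by the noise. We use the identity
$$\int_0^\infty2(1-\cos x\xi)\xi^{-1-2H}d\xi=c(H)x^{2H},$$
where $c(\cdot)$ is smooth and positive on $(0,1)$.

*Step 1: three families.* For a lag $\Delta$, let $\lambda=\log(1/\Delta)$ and $t_y=\tanh(2y\lambda)$. Define $p_y$, $s$ and $w_*$ as follows.

| Case | $p_y(\xi)$ | Exponents | $s$ | $w_*$ |
|---|---|---|---|---|
| (I) | $p_0(\xi)(\Delta\xi)^{2y}$ | $a-y,\ b-y$ | $\alpha$ | $\Delta^s\lambda$ |
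| (II) | $\xi^{-1-2a}+\xi^{-1-2b}(\Delta\xi)^{2y}$ | $a,\ b-y$ | $\beta$ | $\Delta^s\lambda$ |
| (III) | $p_0(\xi)\frac{\cosh(2y\log\xi)}{\cosh(2y\lambda)}(\Delta\xi)^{-2yt_y}$ | $a+yt_y\mp y$ | $\beta/2$ | $\Delta^s$ |

Each $p_y$ is a sum of two powers of $\xi$, with the listed regularity exponents. Let $\psi$ denote $\psi_\alpha$, $\psi_\beta$ or $\psi_{\rm iso}$, according to the case. We use two choices of parameters.

- *Sparse choice:* $\Delta=\psi^{1/s}$, $w=w_*$ and $\ell=0$.
- *Dense choice:* $\Delta=\Delta_N$, $w=w_*\vee\Delta$ and $\ell=\log_+(nw^2\Delta^\kappa)$.

For a small constant $c_*$, put $\epsilon=c_*\Delta^s/(1+\ell)$ in cases (I) and (III), and $\epsilon=c_*\Delta^s$ in case (II).

The sparse choice gives $\epsilon=c_*\psi$. The dense choice gives at least a constant times the second term of the rate. To see this in case (I), note that $\ell\le\log n$ always, and $\ell\le C\log(\mathrm e+N^{-1/2}/\psi_\alpha)$ if $\alpha\le1$. In case (III), $\ell\le C\log(\mathrm e+N^{-1/4}/\psi_{\rm iso})$. It thus suffices to build the two models for each choice.

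For both choices,
$$
nw^2\Delta^\kappa\mathrm e^{-\ell}\le C,\qquad\log n\le C(\ell+\lambda).\tag{14}
$$
Hence $\epsilon\lambda\to0$, and $\epsilon\log n\to0$ in cases (I) and (III). In case (II), $\epsilon\log N\to0$ and $\overline r\ge N^{-1/2}$. The rates at $(a,b)$ and $(a',b')$ therefore have the same order.

Set $\Delta_1=\Delta\mathrm e^{-\ell}$ and $h=\Delta^{\gamma/(2a)}\le w$. Take for $\Omega$ a fixed power of $n$, so large that
$$\Omega\ge\max(\Delta_1^{-1},h^{-1},w^{-3}),\qquad\Omega^a\ge n^2\vee w^{-2}.$$

*Step 2: splitting the perturbation.* Let $q_y=p_y-p_0$ and $\zeta=\log(\Delta\xi)$. In case (III),
$$p_y/p_0=\{\cosh(2y\zeta)+t_y\sinh(2y\zeta)\}\mathrm e^{-2y\zeta t_y}=1+O(\epsilon^2\zeta^2\mathrm e^{8\epsilon|\zeta|}).$$
In the other cases, $(\Delta\xi)^{2y}=1+O(\epsilon|\zeta|\mathrm e^{4\epsilon|\zeta|})$. With $\gamma_1=\gamma-\beta/2$, we obtain
$$
\bar q(\xi)\le C\Delta^\gamma\xi^{-1}(\Delta\xi)^{-\gamma_1},\qquad\xi\le1/\Delta,\tag{15}
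$$
$$
\bar q(\xi)\le Cc_*\Delta^\alpha\Big(1+\frac\zeta{1+\ell}\Big)^2\xi^{-1-2a},\qquad1/\Delta\le\xi\le2\Omega .\tag{16}
$$
For (16) in case (II), we used that $\zeta\mathrm e^{(4\epsilon-2D)\zeta}$ is bounded on $\zeta\ge0$. By (14), the right side of (16) is $o(1)\xi^{-1-2a}$.

For $\rho\in\{\Delta,\Delta_1\}$, define
$$
q_y^\rho=q_y\mathbf 1_{(1/\rho,\Omega]}-\rho\,\mathbf 1_{(0,1/\rho]}\int_{1/\rho}^\Omega q_y .
$$
This function has integral zero, and $\int_{1/\rho}^\Omega\bar q\le Cc_*\Delta^\alpha\rho^{2a}$ by (16). With $\tau=N^{-1/2}/4$, put
$$g=q^{\Delta_1},\qquad g'=(q^\Delta-q^{\Delta_1})/\tau .$$
Then
$$
\bar g\le Cc_*\xi^{-1-2a},\qquad\int\bar g\le Cc_*\Delta^\gamma=Cc_*h^{2a},\qquad\sup\bar g\le Cc_*\Delta^\gamma\Delta_1 .\tag{17}
$$
For the sparse choice, $g'=0$. For the dense choice, $\Delta^\alpha=4\tau$ and $g'$ vanishes beyond $1/\Delta_1$. Thus (16) gives
$$\overline{g'}\le Cc_*\xi^{-1-2a},\qquad\int\overline{g'}\le Cc_*\Delta^{2a}.$$

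Apply Lemma 3 to $g$ with height $h$, obtaining $P$ and $Q$. For the dense choice, apply it also to $g'$ with height $\Delta\le w$, obtaining $P'$ and $Q'$. For the sparse choice, set $P'=Q'=0$. Both $P$ and $P'$ vanish when $u_1=v_1$, because $g$ and $g'$ integrate to zero.

Let $\varphi$ be the sum of the spectral densities given by the lemma. For small $c_*$, we have $\varphi\le p_0/2$. We also have $\varphi\le p_y/2$ for $\xi>\Omega$ and $0\le y\le\epsilon$. This follows from (16) up to $2\Omega$, and from $p_y\ge c\xi^{-3}$ beyond.

*Step 3: the two fields.* Let $\iota\in\{0,1\}$ index the model. For each sheet, draw a random sign $\mathsf s$ with mean $\iota\tau$. Given $\mathsf s$, let $Z$ be centered Gaussian with covariance $Q+Q'+\iota P+\mathsf sP'$. With independent Brownian motions $B_1,B_2$, independent of $(Z,\mathsf s)$, set
$$
U(u)=\int_0^\Omega\sqrt{p_0-\varphi}\,\{(\cos u_1\xi-\mathbf 1_{\xi\le1})\,dB_1(\xi)+\sin u_1\xi\,dB_2(\xi)\},
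$$
$$
U^+(u)=\int_\Omega^\infty\mathsf a(u,\xi)\{\cos u_1\xi\,dB_1(\xi)+\sin u_1\xi\,dB_2(\xi)\},\qquad\mathsf a(u,\xi)=\sqrt{p_{\iota y(u)}(\xi)-\varphi(\xi)} .
$$
Take two copies $X',X''$ of $Z+U+U^+$, independent given $\mathsf s$. Define
$$X(u)=X'(u_1,u_2)+X''(u_2,u_1).$$

*Step 4: the fields belong to the class.* For $\xi>\Omega$ and $j\le2$,
$$|\partial_y^jp_y|\le Cp_y\log^j\xi,\qquad p_y\le C\xi^{-1-3a/2}.$$
Since $|\nabla y|\le C$ and $|\nabla^2y|\le C/w$, we get $|\nabla^j\mathsf a|\le Cw^{-1}\xi^{-(1+a)/2}$. Consequently, for $z=(u+v)/2$,
$$
\int_\Omega^\infty\big[\{\mathsf a(u,\xi)-\mathsf a(v,\xi)\}^2+|\mathsf a(u,\xi)\mathsf a(v,\xi)-\mathsf a(z,\xi)^2|\big]d\xi\le Cw^{-2}\Omega^{-a}|u-v|^2\le C|u-v|^2 .
$$
Now add the mean squared increments of the three components. The terms in $\varphi$ cancel. Since $g+\tau g'=q^\Delta$, we find, for $k=1,2$,
$$
\theta^{(k)}_z(x)=\int_0^\infty2(1-\cos x\xi)\big\{p_{\iota y(z)}+\iota(q^\Delta_{y(z)}-q_{y(z)})\mathbf 1_{\xi\le1/\Delta}\big\}\,d\xi+O(x^2).\tag{18}
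$$

The term $p_{\iota y(z)}$ produces the two powers in (1), with the exponents of Step 1 evaluated at $\iota y(z)$. Their coefficients are bounded above and away from zero, since $\epsilon\lambda\to0$. The gradients of the exponents are $O(\epsilon/w)$. Those of the coefficients are $O(\epsilon\lambda/w)$ in cases (I) and (II), and $O\{(\epsilon+\epsilon^2\lambda^2)/w\}$ in case (III). All of these are bounded.

On $(0,1/\Delta]$, the function $q^\Delta-q$ also satisfies the bound (15). Its contribution to (18) is therefore $O\{\Delta^\gamma(x/\Delta)^2\}$ for $x\le\Delta$, and $O\{\Delta^\gamma(x/\Delta)^{\gamma_1}\}$ for $x>\Delta$. Let $\gamma'=2\overline H(z)+\beta$. Then $\gamma'=\gamma+O(\epsilon)$ lies in $[\gamma_1,2]$, and $\Delta^{\gamma-\gamma'}\le C$. Both bounds are thus $O(x^{\gamma'})$, which proves (1).

Conditioning on $\mathsf s$ changes (18) by $O(x^{2a})$, and $\underline H(z)\le a$ in all three cases. The conditional increments along the axes therefore have variance $O(x^{2\underline H(z)})$. Joining two nearby points by two such increments, and using conditional Gaussianity, gives
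$$\|X(u)-X(v)\|_{2p}\le C\sqrt p\,|u-v|^{\underline H(u)},\qquad p\ge1 .$$
In particular, $X$ has a continuous version. Its conditional variance is bounded and Lipschitz, by the definitions of $Z$, $U$ and $U^+$. Hence (A1) holds for $\Lambda$ large.

*Step 5: the two laws are close.* We make three comparisons.

First, delete the components $U^+$, whose variance is $O(\Omega^{-a})$. Given the fields and the design, this shifts the mean of a standard Gaussian vector. The total variation cost is $O\{(Nm\Omega^{-a})^{1/2}\}=o(1)$.

Second, replace the biased signs by symmetric ones. The Kullback–Leibler divergence between the two sign vectors is at most $N\tau^2=1/16$. By Pinsker's inequality, the cost is less than $1/5$.

Finally, condition on the signs and the design. The observations on one sheet are centered Gaussian, with covariance matrices $\Sigma_0,\Sigma_1\succeq I$. The sum of the two Kullback–Leibler divergences equals
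$$
\tfrac12\operatorname{tr}\{(\Sigma_1-\Sigma_0)\Sigma_0^{-1}(\Sigma_1-\Sigma_0)\Sigma_1^{-1}\}\le\tfrac12\|\Sigma_1-\Sigma_0\|_F^2 .
$$
The entries of $\Sigma_1-\Sigma_0$ are values of $P$, plus values of $P$ with the coordinates exchanged. Its diagonal is zero. Average over the design and sum over the sheets. By Plancherel's identity, (17) and (14), the total divergence is at most
$$
Cn\iint P^2\le Cnw^2h\int\bar g^2\le Cc_*^2\,nw^2h\Delta^{2\gamma}\Delta_1=Cc_*^2\,nw^2\Delta^\kappa\mathrm e^{-\ell}\le Cc_*^2 .
$$
For small $c_*$ and large $N$, the three costs sum to at most $1/2$. Since $y(0)=\epsilon$, the exponents at the origin are as stated. ∎
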